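\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Orbital Stability of Periodic Waves]{A SHORT PROOF OF THE ORBITAL STABILITY OF PERIODIC TRAVELING WAVES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alves, Natali and Pastor on the orbital stability of periodic waves for equations of Korteweg-de Vries type. If a wave were unstable, we could stop nearby solutions at a distance from its orbit which tends to zero but is much larger than the initial distance. The normalized perturbations would then have a weak limit violating the positivity of the linearized operator. The argument needs no Lyapunov function, no coercivity estimate and no implicit function theorem. It uses a weaker hypothesis than the original theorem, and it bounds the distance to the orbit linearly in terms of the initial perturbation. The stability criteria of the same authors follow in a few lines, also for regularized equations.
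\end{abstract}

\maketitle

\section{Introduction}

Since the work of Benjamin \cite{Be} and Bona \cite{Bo} on the Korteweg-de Vries (KdV) soliton, traveling waves have been proved stable by showing that they minimize the energy when other conserved quantities are held fixed. This principle reached the periodic setting through \cite{ABS}, \cite{J} and \cite{HJ}, among others. Alves, Natali and Pastor \cite{ANP} gave a version of it which concerns a single wave and requires no family of nearby waves. The purpose of this note is to simplify the proof of their theorem.

The equation under study is
\begin{equation}\label{eq}
u_t+(f(u))_x-(\MM u)_x=0,
\end{equation}
for a real function $u$ of period $L>0$ in $x$. The nonlinearity $f$ is smooth, and $\MM$ is the Fourier multiplier with a real, even and continuous symbol $\theta$ such that
\begin{equation}\label{symbol}
\upsilon_1|\kappa|^m\leq\theta(\kappa)\leq\upsilon_2|\kappa|^m,\qquad |\kappa|\geq\kappa_0,
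\end{equation}
for some $m,\upsilon_1,\upsilon_2>0$. With $W'=f$, the energy,\footnote{In the arXiv version of \cite{ANP} the factor $\frac12$ also multiplies $W$. The normalization given here is the one for which $G'(\phi)=0$, as is used there.} the momentum and the mass are
$$
P(u)=\int_0^L\Big(\frac12u\MM u-W(u)\Big)dx,\quad F(u)=\frac12\int_0^Lu^2dx,\quad M(u)=\int_0^Lu\,dx.
$$

We fix a traveling wave $\phi(x-\omega t)$ with a smooth $L$-periodic profile. Thus, for some constant $A$,
\begin{equation}\label{wave}
\MM\phi+\omega\phi-f(\phi)+A=0,
\end{equation}
which says that $\phi$ is a critical point of $G=P+\omega F+AM$. The linearized operator
$$
\LL=\MM+\omega-f'(\phi)
$$
is self-adjoint in $L^2_{per}([0,L])$ with domain $H^m_{per}([0,L])$, and differentiating \eqref{wave} gives $\LL\phi'=0$. We write $B$ for the continuous extension of the form $(\LL v,w)$ to the energy space $X=H^{\frac m2}_{per}([0,L])$.

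We keep the two standing conventions of \cite{ANP}. First, $G$ is of class $C^2$ on $X$, with $G''(\phi)=B$. This is automatic if $m>1$, while for $m\leq1$ it limits the growth of $f$. We use only the resulting expansion
\begin{equation}\label{taylor}
G(\phi+h)-G(\phi)=\tfrac12B(h,h)+o\big(\|h\|_{\frac m2}^2\big).
\end{equation}
Second, the Cauchy problem is globally well-posed in $H^s_{per}([0,L])$ for some $s\geq\frac m2$, and the flow conserves $P$, $F$ and $M$. The word \emph{solution} refers to this flow. In particular, solutions belong to $C([0,\infty);X)$.

Let $Q=\mu M+\nu F$ with $(\mu,\nu)\neq(0,0)$, so that $Q'(\phi)=\mu+\nu\phi$. The main theorem of \cite{ANP} (Theorem 3.6; we follow the numbering of the arXiv version) states that $\phi$ is orbitally stable in $X$ under the following hypotheses.

\begin{enumerate}
\item[$(H_0)$] The negative spectrum of $\LL$ is a single simple eigenvalue, and $\ker\LL$ is one-dimensional and spanned by $\phi'$.
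\item[$(H_1)$] For some $c_1,c_2>0$, every smooth periodic $v$ satisfies
$$(\LL v,v)\geq c_1\|v\|_{\frac m2}^2-c_2\|v\|^2.$$
\item[$(H_2)$] For some $c_3>0$, every $v\in H^m_{per}([0,L])$ that is orthogonal in $L^2$ to $\phi'$ and $Q'(\phi)$ satisfies $(\LL v,v)\geq c_3\|v\|^2$.
\end{enumerate}

The proof in \cite{ANP} follows Stuart \cite{St}. Three lemmas turn $(H_2)$ into a coercivity estimate in $X$ for a penalized Hessian. This estimate shows that $G-G(\phi)+\sigma(Q-Q(\phi))^2$ is a Lyapunov function for large $\sigma$, and a continuation argument concludes. The later paper \cite{CNP} has the same structure. Two other routes are well known. One bounds the energy from below on a level set of the constraints, and then moves a general perturbation to such a set or compares it with a nearby wave \cite{GSS}, \cite{BSS}, \cite{J}. The other estimates directly the components of the perturbation that are transverse to the level set; see \cite{W2}, \cite{BMR}, and the comparison of methods in \cite{DGR}. In each case one proves a coercivity estimate for the Hessian, then a nonlinear lower bound near the orbit, and only then considers the dynamics.

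Our proof omits both estimates. We stop a solution that starts within $\delta$ of the wave when its distance $\ve$ to the orbit satisfies
$$
\delta\ll\ve\ll1.
$$
Because $\delta\ll\ve$, the errors in the conserved quantities are negligible at scale $\ve$. Because $\ve\ll1$, so are the Taylor remainders. Dividing the perturbation by $\ve$ and taking one weak limit finishes the proof.

The ingredients are classical. Stopping a sequence of solutions at a \emph{fixed} distance from the orbit is the device of \cite{GSS}; see also \cite{CL}. Normalizing a sequence and passing to a weak limit is the usual proof of second-order sufficient conditions for a constrained minimum when the Hessian is a Legendre form \cite{He}, \cite[Section 3.3]{BS}. A similar argument gives coercivity in \cite{W1}. The nearest translate is chosen as in \cite[Lemma 3.3]{ANP}. Positivity under both constraints, and linear stability bounds, also appear in earlier work such as \cite{J} and \cite{BMR}. Our contribution is to let the stopping distance shrink, so that the normalization argument applies to the solutions themselves. We do not know of an earlier proof arranged in this way.

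In Section \ref{sec2} we extract from $(H_2)$ the qualitative condition that we need. The theorem is proved in Section \ref{sec3}. Sections \ref{sec4} and \ref{sec5}, on which that proof does not depend, recover the stability criteria of \cite{ANP} and treat regularized equations.

\bigskip
\noindent\textbf{Notation.} All function spaces are real. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2_{per}([0,L])$, and $\|\cdot\|_s$ is the norm of $H^s_{per}([0,L])$. Fourier coefficients are $\widehat v(\kappa)=\frac1L\int_0^Lv(x)e^{-2\pi i\kappa x/L}dx$.

\section{Positivity of the linearized operator}\label{sec2}

Choose $c_0$ such that $\theta(\kappa)+c_0\geq1$ for all $\kappa\in\mathbb Z$. By \eqref{symbol},
$$
(v,w)_X=L\sum_{\kappa\in\mathbb Z}(\theta(\kappa)+c_0)\,\widehat v(\kappa)\overline{\widehat w(\kappa)}
$$
is a translation invariant inner product on $X$ whose norm is equivalent to $\|\cdot\|_{\frac m2}$. With the bounded function $U=c_0-\omega+f'(\phi)$, we have
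\begin{equation}\label{split}
B(v,v)=\|v\|_X^2-(Uv,v).
\end{equation}
In particular, $(H_1)$ always holds. Our only hypothesis on $\LL$ is the following.

\begin{enumerate}
\item[$(H_*)$] If $v\in X$, $(v,1)=(v,\phi)=0$ and $B(v,v)\leq0$, then $v\in\R\phi'$.
\end{enumerate}

\begin{lemma}\label{lem}
Hypothesis $(H_2)$ implies $(H_*)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the $L^2$-orthogonal projection onto $\{\phi',Q'(\phi)\}^\perp$. Since $\phi'$ and $Q'(\phi)$ are smooth, $\Pi$ preserves smoothness and is continuous on $X$. By $(H_2)$ and density,
\begin{equation}\label{proj}
B(\Pi v,\Pi v)\geq c_3\|\Pi v\|^2,\qquad v\in X.
\end{equation}
Let $v$ be as in $(H_*)$. Both $v$ and $\phi'$ are orthogonal to $1$ and $\phi$, hence to $Q'(\phi)$. So $\Pi v=v-a\phi'$ for some $a\in\R$. As $\LL\phi'=0$, we get $B(\Pi v,\Pi v)=B(v,v)\leq0$, and \eqref{proj} gives $v=a\phi'$.
\end{proof}

\section{Orbital stability}\label{sec3}

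The distance from $u\in X$ to the orbit of $\phi$ is
$$
d(u)=\min_{r\in\R}\|u-\phi(\cdot+r)\|_X.
$$
The minimum is attained by periodicity, and $d$ is continuous and translation invariant.

\begin{definition}
The wave $\phi$ is orbitally stable in $X$ if for each $\ve>0$ there is $\delta>0$ such that every solution with $\|u(0)-\phi\|_X<\delta$ satisfies $d(u(t))<\ve$ for all $t\geq0$.
\end{definition}

This notion is unchanged if $\|\cdot\|_X$ is replaced by $\|\cdot\|_{\frac m2}$, so it is the one used in \cite{ANP}.

\begin{theorem}\label{main}
Assume $(H_*)$. There is $C\geq1$ such that, for $0<\delta\leq C^{-2}$, every solution of \eqref{eq} with $\|u(0)-\phi\|_X<\delta$ satisfies
\begin{equation}\label{linear}
d(u(t))<C\delta,\qquad t\geq0.
\end{equation}
In particular, $\phi$ is orbitally stable in $X$ whenever $(H_0)$--$(H_2)$ hold.
\end{theorem}

\begin{proof}
The last assertion follows from the first and Lemma \ref{lem}. Suppose that the first fails for $C=n$, for every $n\geq1$. Then there are $\delta_n\in(0,n^{-2}]$ and solutions $u_n$ with $\|u_n(0)-\phi\|_X<\delta_n$ such that, by the intermediate value theorem,
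$$
d(u_n(t_n))=\ve_n:=n\delta_n\leq1/n
$$
at some time $t_n$. Translate $u_n(t_n)$ so that $\phi$ is a nearest point of the orbit, and write the result as $\phi+\ve_nv_n$. Then
\begin{equation}\label{normal}
\|v_n\|_X=1,\qquad(v_n,\phi')_X=0,
\end{equation}
the second relation holding because $r\mapsto\|\phi+\ve_nv_n-\phi(\cdot+r)\|_X^2$ is minimal at $r=0$.

The functionals $M$, $F$ and $G$ are conserved and translation invariant, so they take the same values at $\phi+\ve_nv_n$ as at $u_n(0)$. These values differ from those at $\phi$ by $O(\delta_n)$, $O(\delta_n)$ and, by \eqref{taylor}, $O(\delta_n^2)$. Expanding at $\phi$, we obtain
\begin{align*}
\ve_n(v_n,1)&=O(\delta_n),\\
\ve_n(v_n,\phi)+\tfrac12\ve_n^2\|v_n\|^2&=O(\delta_n),\\
\tfrac12\ve_n^2B(v_n,v_n)+o(\ve_n^2)&=O(\delta_n^2).
\end{align*}
Since $\ve_n\to0$ and $\delta_n/\ve_n\to0$, it follows that
\begin{equation}\label{limits}
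(v_n,1)\to0,\qquad(v_n,\phi)\to0,\qquad B(v_n,v_n)\to0.
\end{equation}

The embedding $X\subset L^2_{per}([0,L])$ is compact. Hence a subsequence of $(v_n)$ converges weakly in $X$ and strongly in $L^2$ to some $v$ with $\|v\|_X\leq1$. By \eqref{split}, \eqref{normal} and \eqref{limits},
$$
(v,1)=(v,\phi)=(v,\phi')_X=0,\qquad(Uv,v)=1.
$$
Thus $B(v,v)=\|v\|_X^2-1\leq0$, and $(H_*)$ gives $v\in\R\phi'$. As $(v,\phi')_X=0$, we conclude that $v=0$. This contradicts $(Uv,v)=1$.
\end{proof}

\begin{remark}\upshape
Under $(H_1)$ and $(H_2)$, even the weak limit can be avoided. Write $v_n=a_n\phi'+q_n+z_n$ with $q_n\in\R Q'(\phi)$ and $z_n=\Pi v_n$. The three terms are orthogonal in $L^2$, so $q_n\to0$ in $X$ by \eqref{limits}. Therefore
$$
B(z_n,z_n)=B(v_n-q_n,v_n-q_n)\to0.
$$
Now \eqref{proj} gives $\|z_n\|\to0$, and $(H_1)$, extended to $X$ by density, gives $\|z_n\|_X\to0$. By \eqref{normal}, $1=(v_n,q_n+z_n)_X\to0$, which is absurd.
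\end{remark}

\section{Sufficient conditions for stability}\label{sec4}

Since $(H_*)$ involves no constants, the criteria of \cite[Section 4]{ANP} reduce to linear algebra. The next result is a qualitative form of a standard lemma; compare \cite[Theorem 3.3]{GSS}, \cite[Lemma 5.1]{BSS} and \cite[Proposition 4.1]{ANP}.

\begin{proposition}\label{prop}
Assume $(H_0)$, and suppose that some $\Phi\in H^m_{per}([0,L])$ satisfies
$$
\LL\Phi\in\operatorname{span}\{1,\phi\},\qquad(\LL\Phi,\Phi)<0.
$$
Then $(H_*)$ holds. Hence $\phi$ is orbitally stable, with the bound \eqref{linear}.
\end{proposition}

\begin{proof}
Let $\chi$ be an eigenfunction for the negative eigenvalue of $\LL$. By the spectral theorem, every $w\in X$ with $(w,\chi)=0$ satisfies $B(w,w)\geq0$, with equality only if $w\in\R\phi'$. In particular, $(\Phi,\chi)\neq0$. Given $v$ as in $(H_*)$, choose $a\in\R$ so that $w=v-a\Phi$ is orthogonal to $\chi$. Since $B(v,\Phi)=(v,\LL\Phi)=0$,
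$$
0\leq B(w,w)=B(v,v)+a^2(\LL\Phi,\Phi)\leq0.
$$
Thus $a=0$ and $v=w\in\R\phi'$.
\end{proof}

\begin{corollary}
Let $f(u)=u^2/2$ and $\theta(0)=0$. If $(H_0)$ holds and $M(\phi)>\omega L$, then $\phi$ is orbitally stable.
\end{corollary}

\begin{proof}
Take $\Phi=1$. Then $\LL\Phi=\omega-\phi$ and $(\LL\Phi,\Phi)=\omega L-M(\phi)<0$.
\end{proof}

Suppose next that $\phi$ lies on a smooth surface $(\omega,A)\mapsto\phi_{(\omega,A)}$ of smooth $L$-periodic solutions of \eqref{wave}. Let $M_\omega$, $M_A$, $F_\omega$ and $F_A$ be the partial derivatives of $M$ and $F$ along this surface at $\phi$, and set
$$
\Delta(a,b)=a^2M_A+ab(M_\omega+F_A)+b^2F_\omega.
$$
The following is \cite[Theorem 4.4]{ANP}.

\begin{theorem}\label{criteria}
If $(H_0)$ holds and $\Delta(a,b)>0$ for some $(a,b)\in\R^2$, then $\phi$ is orbitally stable. Each of the following conditions guarantees that such a pair exists:
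$$
{\rm(i)}\ M_A>0,\qquad{\rm(ii)}\ F_\omega>0,\qquad{\rm(iii)}\ M_\omega^2-F_\omega M_A>0.
$$
\end{theorem}

\begin{proof}
Put $\beta=\partial_A\phi$ and $\eta=\partial_\omega\phi$. Differentiating \eqref{wave} gives $\LL\beta=-1$ and $\LL\eta=-\phi$. So $\Phi=a\beta+b\eta$ satisfies $\LL\Phi=-a-b\phi$ and $(\LL\Phi,\Phi)=-\Delta(a,b)$, and Proposition \ref{prop} applies. In cases (i) and (ii), take $(a,b)=(1,0)$ and $(0,1)$, respectively. Finally,
$$
F_A=-(\LL\eta,\beta)=-(\eta,\LL\beta)=M_\omega,
$$
so (iii) says that the quadratic form $\Delta$ is indefinite.
\end{proof}

\begin{corollary}\label{curve}
Assume $(H_0)$, and let $\phi$ lie on a smooth curve of smooth $L$-periodic solutions of \eqref{wave} with parameters $(\omega(\xi),A(\xi))$. Then $\phi$ is orbitally stable if
$$
\frac{dA}{d\xi}\frac{d}{d\xi}M(\phi)+\frac{d\omega}{d\xi}\frac{d}{d\xi}F(\phi)>0.
$$
\end{corollary}

\begin{proof}
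For $\Phi=\partial_\xi\phi$ we have $\LL\Phi=-\frac{dA}{d\xi}-\frac{d\omega}{d\xi}\phi$, and the displayed quantity equals $-(\LL\Phi,\Phi)$.
\end{proof}

\begin{remark}\upshape
The applications in \cite[Section 4.1]{ANP}, to the KdV, generalized KdV and intermediate long wave equations, each exhibit a function $\Phi$ as in Proposition \ref{prop}. Given the spectral and sign information used there, they carry over with the bound \eqref{linear}.
\end{remark}

\section{Extension to regularized equations}\label{sec5}

Consider now
\begin{equation}\label{reg}
u_t+u_x+(f(u))_x+(\MM u)_t=0,
\end{equation}
whose wave profiles solve $\omega\MM\phi+(\omega-1)\phi-f(\phi)+A=0$. We keep $P$, $M$ and the standing conventions, and redefine
\begin{gather*}
F(u)=\frac12\int_0^L(u\MM u+u^2)\,dx,\qquad G=P+(\omega-1)F+AM,\\
\LL=\omega\MM+\omega-1-f'(\phi).
\end{gather*}
Put $\psi=F'(\phi)=\phi+\MM\phi$, so that $Q'(\phi)=\mu+\nu\psi$. Testing with high frequencies shows that $(H_1)$ forces $\omega>0$.

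\begin{theorem}
Let $\omega>0$. Replace $(v,\phi)$ by $(v,\psi)$ in $(H_*)$, and $\operatorname{span}\{1,\phi\}$ by $\operatorname{span}\{1,\psi\}$ in Proposition \ref{prop}. Then Lemma \ref{lem}, Theorem \ref{main}, Proposition \ref{prop}, Theorem \ref{criteria} and Corollary \ref{curve} hold for \eqref{reg}.
\end{theorem}

\begin{proof}
Identity \eqref{split} becomes
$$
\omega^{-1}B(v,v)=\|v\|_X^2-(Uv,v),\qquad U=c_0-\omega^{-1}\big(\omega-1-f'(\phi)\big).
$$
We still have $\LL\phi'=0$. Also $(\psi,\phi')=0$, because $\MM$ is symmetric and commutes with $\partial_x$. Moreover,
$$
F(\phi+h)-F(\phi)=(h,\psi)+O(\|h\|_X^2),
$$
and along a family of waves the derivative $\Phi$ satisfies $\LL\Phi=-\frac{dA}{d\xi}-\frac{d\omega}{d\xi}\psi$. The earlier proofs therefore apply word for word, with $\omega^{-1}B$ in place of $B$ where \eqref{split} is used, and with $\psi$ in place of $\phi$ wherever the latter stands for $F'(\phi)$.
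\end{proof}

\begin{thebibliography}{99}

\bibitem{ANP} G. Alves, F. Natali and A. Pastor, \textit{Sufficient conditions for orbital stability of periodic traveling waves}, J. Differential Equations 267 (2019), 879--901; arXiv:1611.04771.

\bibitem{ABS} J. Angulo Pava, J. L. Bona and M. Scialom, \textit{Stability of cnoidal waves}, Adv. Differential Equations 11 (2006), 1321--1374.

\bibitem{Be} T. B. Benjamin, \textit{The stability of solitary waves}, Proc. Roy. Soc. London Ser. A 328 (1972), 153--183.

\bibitem{BMR} S. Benzoni-Gavage, C. Mietka and L. M. Rodrigues, \textit{Co-periodic stability of periodic waves in some Hamiltonian PDEs}, Nonlinearity 29 (2016), 3241--3308.

\bibitem{Bo} J. L. Bona, \textit{On the stability theory of solitary waves}, Proc. Roy. Soc. London Ser. A 344 (1975), 363--374.

\bibitem{BSS} J. L. Bona, P. E. Souganidis and W. A. Strauss, \textit{Stability and instability of solitary waves of Korteweg-de Vries type}, Proc. Roy. Soc. London Ser. A 411 (1987), 395--412.

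\bibitem{BS} J. F. Bonnans and A. Shapiro, \textit{Perturbation Analysis of Optimization Problems}, Springer, New York, 2000.

\bibitem{CL} T. Cazenave and P.-L. Lions, \textit{Orbital stability of standing waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys. 85 (1982), 549--561.

\bibitem{CNP} F. Crist\'ofani, F. Natali and A. Pastor, \textit{Periodic traveling-wave solutions for regularized dispersive equations: sufficient conditions for orbital stability with applications}, arXiv:1902.04402.

\bibitem{DGR} S. De Bi\`evre, F. Genoud and S. Rota Nodari, \textit{Orbital stability: analysis meets geometry}, arXiv:1407.5951.

\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, \textit{Stability theory of solitary waves in the presence of symmetry I}, J. Funct. Anal. 74 (1987), 160--197.

\bibitem{He} M. R. Hestenes, \textit{Applications of the theory of quadratic forms in Hilbert space to the calculus of variations}, Pacific J. Math. 1 (1951), 525--581.

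\bibitem{HJ} V. M. Hur and M. A. Johnson, \textit{Stability of periodic traveling waves for nonlinear dispersive equations}, SIAM J. Math. Anal. 47 (2015), 3528--3554.

\bibitem{J} M. A. Johnson, \textit{Nonlinear stability of periodic traveling wave solutions of the generalized Korteweg-de Vries equation}, SIAM J. Math. Anal. 41 (2009), 1921--1947.

\bibitem{St} C. A. Stuart, \textit{Lectures on the orbital stability of standing waves and application to the nonlinear Schr\"odinger equation}, Milan J. Math. 76 (2008), 329--399.

\bibitem{W1} M. I. Weinstein, \textit{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. 16 (1985), 472--491.

\bibitem{W2} M. I. Weinstein, \textit{Lyapunov stability of ground states of nonlinear dispersive evolution equations}, Comm. Pure Appl. Math. 39 (1986), 51--67.

\end{thebibliography}

\end{document}
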